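\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[An optimal double logarithmic blow-up rate]{An optimal double logarithmic blow-up rate for systems of Navier-Stokes type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier-Stokes equations together with transported scalars, which may interact through a symmetric flux of degree two. These systems are local and autonomous, and they have the Navier-Stokes scaling and a local energy equality. We construct such a system, with arbitrarily small flux, and a solution $U$ with Schwartz initial data that blows up at time $T_*$ with
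$$\|U(\cdot,t)\|_{L^{3}(\R^3)}\asymp\Big(\log\log\frac{1}{T_*-t}\Big)^{\gamma}.$$
We also show that, throughout this class, the local $L^3$ norm exceeds a power of the double logarithm along a sequence of times at every singular point. So the double logarithm, recently reached for the Navier-Stokes equations by Liu and Meng \cite{liumeng} following Tao \cite{tao} and Barker \cite{barker}, is optimal for the class up to its power. The optimal rate for the Navier-Stokes equations alone is not decided here.
\end{abstract}

\maketitle

\section{Introduction}
The three-dimensional Navier-Stokes equations
\begin{equation}\label{NSE}
\p_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \Div v=0
\end{equation}
are preserved by the rescaling
\begin{equation}\label{rescale}
(v,p)\mapsto\big(\lambda v(\lambda x,\lambda^2t),\lambda^2p(\lambda x,\lambda^2t)\big),\qquad\lambda>0,
\end{equation}
and so is the $L^3$ norm of $v$. Leray \cite{leray} proved that for $q>3$ the $L^q$ norm grows at least like a negative power of $T_*-t$ near a first blow-up time $T_*$. That the critical $L^3$ norm is unbounded was proved much later by Escauriaza, Seregin and \v{S}ver\'{a}k \cite{ESS}, by means of backward uniqueness.

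Tao \cite{tao} made this quantitative. He showed that an $L^\infty_tL^3_x$ bound $M$ gives a pointwise bound $\exp\exp\exp(M^C)$, and hence a triple logarithmic blow-up rate. Barker \cite{barker} obtained the same rate in every neighborhood of a singular point. One logarithm was removed by Palasek \cite{palasek} for axisymmetric solutions, and recently by Liu and Meng \cite{liumeng} in general:
\begin{equation}\label{LMrate}
\limsup_{t\uparrow T_*}\frac{\|v(\cdot,t)\|_{L^3(\R^3)}}{\big(\log\log\frac1{T_*-t}\big)^{c}}=\infty\qquad\text{for }c<\tfrac1{805}.
\end{equation}

There are reasons to expect a single logarithm. This is the rate found by Merle and Rapha\"{e}l \cite{merleraphael} for radial solutions of the nonlinear Schr\"{o}dinger equation. It also holds for \eqref{NSE} under a bound in $L^\infty_tL^{3,\infty}_x$, by a theorem of Barker and Prange \cite{barkerprange}. The question has gained interest from recent announcements of singular solutions of \eqref{NSE}, with a smooth force in \cite{openai} and without force in \cite{alpogebuckmaster} (see the account in \cite{leiren}). The latter are based on a discretely self-similar profile, for which scaling predicts an $L^3$ norm of size $|\log(T_*-t)|^{1/3}$. We make no use of these announcements. This leads to two questions.
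\begin{enumerate}
\item[] 1) Can the second logarithm in \eqref{LMrate} be removed by refining the present approach, which is built on local energy estimates and backward uniqueness?
\medskip
\item[] 2) Is there an equation, to which that approach applies, whose critical norm really does diverge like an iterated logarithm?
\end{enumerate}

\subsection{Main Results}
We supplement \eqref{NSE} with an equation for $\theta$ taking values in $\R^N$:
\begin{equation}\label{scalar}
\p_t\theta-\Delta\theta+v\cdot\nabla\theta+\sum_{k=1}^3\p_k\big[(\nabla G_k)(\theta)\big]=0.
\end{equation}
We call $G=(G_1,G_2,G_3)$ \textit{admissible} if it belongs to $C^2(\R^N\setminus\{0\};\R^3)$ and is positively homogeneous of degree three. For $G=0$, \eqref{NSE} and \eqref{scalar} are the Navier-Stokes equations in $\R^{3+N}$ for flows depending on three variables. For every admissible $G$ the system is in conservation form and is invariant under \eqref{rescale}, applied to $U:=(v,\theta)$. It satisfies the local energy equality
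\begin{equation}\label{energy}
(\p_t-\Delta)\tfrac12|U|^2+|\nabla U|^2+\Div\big((\tfrac12|U|^2+p)v+2G(\theta)\big)=0.
\end{equation}

Our main result is the following example.

\begin{theorem}\label{example}
Let $m\geq2$ be an integer and let $N=24$. There exist an admissible $G\in C^m(\R^{N}\setminus\{0\};\R^3)$, numbers $\gamma,T_*>0$ and a smooth solution $U=(0,\theta)$, $p=0$, of \eqref{NSE} and \eqref{scalar} on $\R^3\times[0,T_*)$ with the following properties.
\begin{itemize}
\item The initial data is a Schwartz function and $(0,T_*)$ is a singular point.
\item For all $t\in[0,T_*)$,
\begin{equation}\label{examplerate}
\|U(\cdot,t)\|_{L^3(\R^3)}\asymp\Big(\log\log\frac1{T_*-t}\Big)^{\gamma}.
\end{equation}
\item For $x\neq0$ the limit $U(x,T_*)$ exists, and it belongs to $L^3(\R^3)$.
\end{itemize}
If $\theta$ is regarded as eight vectors in $\R^3$, the system is invariant under rotations and reflections.
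\end{theorem}

Replacing $(\theta,G)$ by $(\theta/\epsilon,\epsilon G)$ shows that the flux can be taken arbitrarily small. Our second result shows that the quantitative theory applies to all of these systems, and that no slower type of growth is possible.

\begin{theorem}\label{bound}
Let $G$ be admissible.
\begin{itemize}
\item[(a)] Let $(U,p)$ be a classical solution of \eqref{NSE} and \eqref{scalar} on $B(0,4)\times(-16,0]$. Suppose that $M\geq M_0(G)$ and that $\|U\|_{L^\infty_tL^3_x}\leq M$ and $\|p\|_{L^{3/2}_{x,t}}\leq M$ on this cylinder. Then
\begin{equation}\label{doubleexp}
|U|\leq\exp\exp(M^{1890})\quad\text{on }B(0,1)\times(-1,0].
\end{equation}
\item[(b)] Let $(U,p)$ be a classical solution on $B(x_0,\delta)\times(0,T_*)$, with $p\in L^{3/2}_{x,t}$. If $(x_0,T_*)$ is a singular point, then
$$\limsup_{t\uparrow T_*}\frac{\|U(\cdot,t)\|_{L^3(B(x_0,\delta))}}{\big(\log\log\frac1{T_*-t}\big)^{\frac1{1891}}}=\infty.$$
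\end{itemize}
\end{theorem}

Together the theorems answer question 2) positively. They answer question 1) negatively for any argument that remains valid when \eqref{scalar} is added. Indeed, the solution in Theorem \ref{example} satisfies $\|U(\cdot,t)\|_{L^\infty}\geq(T_*-t)^{-1/2}$. With $M(t):=\sup_{t'\leq t}\|U(\cdot,t')\|_{L^3}$, this gives
$$\|U(\cdot,t)\|_{L^\infty}\geq\exp\exp\big(cM(t)^{1/\gamma}\big).$$
So both exponentials in \eqref{doubleexp} are needed, already for one solution of one equation.

\subsection{Relation to Earlier Work and Ideas of the Proofs}
In \cite{tao}, \cite{barkerprange}, \cite{barker} and \cite{liumeng}, one shows that each scale through which the solution concentrates leaves some $L^3$ mass at the final time. The best lower bound for this mass is $\exp(-M^C)$, and counting scales gives the second exponential. To attain \eqref{doubleexp}, a solution must therefore collapse while leaving almost nothing behind. Outside the collapsing region it is then small, so this has to be achieved by the heat equation alone.

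We use the fact that a heat wave of time frequency $\lambda^2$ penetrates only to depth $1/\lambda$. Near the edge of the collapsing region, the large components of our solution oscillate with frequency $\lambda^2$ in the similarity time $s=-\log(T_*-t)$. Taking $\lambda=(\log s)^2$ makes the mass left behind summable, at a cost in amplitude that is polynomial in $\lambda$. An interior component supplies the energy which the oscillations dissipate. We then recover the flux from the solution. A final, very small component dominates in the far field, and tells the flux to vanish there.

Choosing the solution first and defining the nonlinearity on its range is the method of Tao's work \cite{taowave} on wave systems. Earlier obstructions for the Navier-Stokes regularity problem are due to Scheffer \cite{scheffer}, for an inequality, and to Tao \cite{taoaveraged}, for a nonlocal nonlinearity. Backward uniqueness is not available for those models. Self-similar solutions with a rotating phase appear in \cite{plechacsverak}, and exponentially small tails of such profiles underlie the log-log law for the mass-critical Schr\"{o}dinger equation \cite{loglog}.

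Theorem \ref{bound} is included so that the optimality statement is self-contained. Its proof follows the scheme of \cite{tao} and \cite{barkerprange}. It uses the idea of Liu and Meng \cite{liumeng} of finding a regular region at polynomial distance, which survives slightly longer than a nearby concentration. We use a ball in place of their slab, and a single Carleman weight in place of their iteration. This makes the argument local without the truncation procedure of \cite{barker}. We have not optimized exponents.

\subsection{Open Problems}
The flux in Theorem \ref{example} is built for the purpose and is not a polynomial, and the singularity is carried by $\theta$. We do not know whether a quadratic polynomial flux can produce \eqref{examplerate}. Above all, the following remains open.
\begin{itemize}
\item[]\textbf{Open Problem}: Does \eqref{NSE} have a singular solution whose $L^3$ norm grows more slowly than every power of $|\log(T_*-t)|$?
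\end{itemize}
By Theorem \ref{example}, a negative answer would need a property of $v\cdot\nabla v$ that is not shared by symmetric fluxes of degree two.

\section{Preliminaries}
\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$. In Lemma \ref{epsreg} and Sections \ref{seconescale}-\ref{secbound}, constants may depend on $G$. For $z=(x,t)$ we put $Q(z,r):=B(x,r)\times(t-r^2,t]$ and $Q_r:=Q(0,r)$. The mean of $p$ over a ball $B$ is $(p)_B$, the Riesz transforms are $\mathcal R_i$, and $\omega:=\nabla\times v$. We fix a smooth nondecreasing function $\chi$ with
$$\chi=0\text{ on }(-\infty,\tfrac12],\qquad\chi=1\text{ on }[1,\infty).$$
A solution is \textit{classical} if $v$ and $p$ are smooth and $\theta$, $\nabla\theta$, $\nabla^2\theta$, $\p_t\theta$ are continuous. A point $(x_0,T_*)$ is \textit{singular} if $U$ is unbounded on $B(x_0,r)\times(T_*-r^2,T_*)$ for all small $r$.

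\subsection{An $\varepsilon$-Regularity Criterion}
We quote the following form of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} from \cite[Proposition 6.4]{barkerprange}; it is restated in \cite{barker}. If $(v,p)$ is a smooth solution of \eqref{NSE} and $\varepsilon:=\int_{Q_1}|v|^3+|p|^{3/2}$ is below a universal constant, then
\begin{equation}\label{CKN}
|v|+|\nabla v|+|\nabla\omega|\lesssim\varepsilon^{1/3}\quad\text{on }Q_{1/4}.
\end{equation}
Define
$$Y(z,r):=\frac1{r^2}\int_{Q(z,r)}|U|^3+|p-(p)_{B(x,r)}|^{3/2}.$$

\begin{lemma}\label{epsreg}
There is $\varepsilon_0(G)>0$ such that any classical solution with $Y(z,r)\leq\varepsilon_0$ satisfies
$$r|U(z)|+r^2|\nabla U(z)|+r^3|\nabla\omega(z)|\lesssim Y(z,r)^{1/3}.$$
\end{lemma}
\begin{proof}
Take $z=0$ and $r=1$. By \eqref{CKN} only $\theta$ needs attention. Put $c(z',\rho):=\rho^{-2/3}\|\theta\|_{L^3(Q(z',\rho))}$. We claim that for suitable $\vartheta,\eta\in(0,\frac14)$,
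\begin{equation}\label{decay}
c(z',\rho)+\rho\|v\|_{L^\infty(Q(z',\rho))}\leq\eta\quad\Longrightarrow\quad c(z',\vartheta\rho)\leq c(z',\rho).
\end{equation}
Rescale so that $Q(z',\rho)=Q_1$ and write $c=c(0,1)$. The local energy equality for \eqref{scalar} alone gives $\|\theta\|_{L^{10/3}(Q_{1/2})}\lesssim c$. Let $w$ be the heat potential of $-\p_k[1_{Q_{1/2}}(v_k\theta+\nabla G_k(\theta))]$. Then $\|w\|_{L^{5/3}(Q_{1/2})}\lesssim\eta c$. The function $\theta-w$ is caloric in $Q_{1/2}$, so it is $O(c)$ on $Q_{1/4}$. Interpolating between $L^{5/3}$ and $L^{10/3}$ gives $\|w\|_{L^3(Q_{1/4})}\lesssim\eta^{1/9}c$. Hence $c(0,\vartheta)\lesssim(\vartheta+\vartheta^{-2/3}\eta^{1/9})c$, and \eqref{decay} follows.

Iterating, $c(z',\rho)\lesssim\varepsilon_0^{1/3}$ for $z'\in Q_{1/8}$ and $\rho\leq\frac18$. Let $z'$ maximize $(\frac18-\max\{|x|,\sqrt{-t}\})|\theta|$ over $Q_{1/8}$. If the maximum exceeds $2$, then $|\theta|\leq2/\rho$ on $Q(z',\rho)$, where $\rho=1/|\theta(z')|$. The H\"{o}lder estimate for the heat equation with bounded flux then gives $c(z',\rho)\gtrsim1$, which is false for small $\varepsilon_0$. So $|\theta|\leq32$ on $Q_{1/16}$, and there $|(\p_t-\Delta)\theta|\lesssim|\nabla\theta|$. Interior linear estimates now give $|\theta(0)|+|\nabla\theta(0)|\lesssim\|\theta\|_{L^3(Q_1)}$.
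\end{proof}

\subsection{A Carleman Inequality with Quadratic Weights}
The next lemma is a version of the commutator computation in \cite{ESS} and \cite[Lemma 4.1]{tao}. Let $L:=\p_\tau+\Delta$.

\begin{lemma}\label{carleman}
Let $w$ be a vector-valued function, $C^2$ in $x$ and $C^1$ in $\tau$, with compact support in $\R^3\times[0,T)$. Let $\Phi(x,\tau)$ be smooth and a polynomial of degree two in $x$, and put $V:=|\nabla\Phi|^2-\p_\tau\Phi$. Suppose that $\kappa>0$ and that on $\supp w$
\begin{equation}\label{convex}
\nabla^2\Phi\geq-\tfrac\kappa8I,\qquad Z:=2\nabla\Phi\cdot\nabla V-\p_\tau V-\kappa V\geq\kappa(1+|\nabla\Phi|^2).
\end{equation}
Then
$$\frac\kappa4\iint e^{\kappa\tau+2\Phi}(|w|^2+|\nabla w|^2)\leq\iint e^{\kappa\tau+2\Phi}|Lw|^2+\int_{\{\tau=0\}}Ve^{2\Phi}|w|^2.$$
\end{lemma}
\begin{proof}
By approximation we may assume that $w$ is smooth. For $f:=e^\Phi w$ we have $e^\Phi Lw=Pf+Sf$, where $P=\p_\tau-2\nabla\Phi\cdot\nabla-\Delta\Phi$ and $S=\Delta+V$. Integrating by parts in $x$,
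\begin{align*}
\int|e^\Phi Lw|^2\geq2\int Pf\cdot Sf={}&\frac d{d\tau}\int(V|f|^2-|\nabla f|^2)+4\int\nabla^2\Phi(\nabla f,\nabla f)\\
&+\int(2\nabla\Phi\cdot\nabla V-\p_\tau V)|f|^2.
\end{align*}
Multiply by $e^{\kappa\tau}$ and integrate in $\tau$. This bounds $\iint e^{\kappa\tau}(\frac\kappa2|\nabla f|^2+Z|f|^2)$ by the required right-hand side. Finally, $e^{2\Phi}|\nabla w|^2\leq2|\nabla f|^2+2|\nabla\Phi|^2|f|^2$.
\end{proof}

\section{A Collapsing Solution of the Forced Heat Equation}\label{secprofile}
\subsection{Similarity Variables}
In this section and the next, the blow-up time is $0$. Put $s:=-\log(-t)$ and $r:=|x|/\sqrt{-t}$. To a scalar function $J(r,s)$ we associate the vector field
$$[J](x,t):=\frac{J(r,s)}{\sqrt{-t}}\frac x{|x|}.$$
Then $(\p_t-\Delta)[J]=(-t)^{-1}[(\p_s+\cL)J]$, where
$$\cL:=-\p_r^2-\frac2r\p_r+\frac2{r^2}+\frac r2\p_r+\frac12.$$
For $J\in C_0^\infty(0,\infty)$,
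\begin{equation}\label{form}
\re\int\bar J\,\cL J\,r^2dr=\int\Big(|J'|^2+\frac{2|J|^2}{r^2}-\frac{|J|^2}4\Big)r^2dr.
\end{equation}
By dilating a bump function, we fix $b>4$ and a real $\varphi\in C_0^\infty(2,b)$ with
\begin{equation}\label{reservoir}
\int\varphi^2r^2dr=1,\qquad\int\varphi\,\cL\varphi\,r^2dr=-a<0.
\end{equation}
Let $d(r):=\dist(r,[2,b])$. For an integer $K\geq1$ to be chosen later, set
$$\lambda:=(\log s)^2,\qquad A:=\lambda^K,\qquad\Theta(s):=\int_1^s(\log s')^4ds',$$
so that $\Theta'=\lambda^2$. We use $s$ and $\lambda$ interchangeably, and both are always large.

We write $F=\cO(B)$ if, for $1\leq r\leq b+1$, every derivative of $F$ of order $n\geq0$ is bounded by $C_n\lambda^{c_n}B$. Derivatives are taken in $r$, in $\lambda$ and, when present, in an angle $\phi$. Constants may depend on $K$, but \textit{the exponents $c_n$ may not}. Since $s=e^{\sqrt\lambda}$, both $d\lambda/ds$ and $e^{-c\lambda}$ are $\cO(1/s)$. A function that is $\cO(s^{-1/2})$ tends to zero with all its derivatives faster than any power of $\lambda$.

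\subsection{Oscillating Layers}
\begin{lemma}\label{layers}
For large $\lambda$ there are smooth complex functions $Z_1,Z_2=\cO(1)$ of $(r,\lambda)$ with the following properties, for $n=1,2$.
\begin{itemize}
\item[(i)] $|Z_n|\leq1$, $Z_n=1$ where $d=0$, and $Z_n=0$ where $d\geq1$. Also $\int|\p_rZ_n|^2r^2dr\asymp\lambda$.
\item[(ii)] $(\cL+in\lambda^2)Z_n$ vanishes where $\frac1\lambda\leq d\leq\frac12$, and is $\cO(1/s)$ where $d\geq\frac12$.
\item[(iii)] $|Z_2|\geq\frac12|Z_1|$ where $\lambda d\leq2$, and $|Z_2|\leq e^{-\lambda d/4}|Z_1|$ where $\lambda d\geq1$.
\item[(iv)] Where $\lambda d\leq13$, we have $|Z_n|\asymp1$ and, on each side of $[2,b]$, the function $\log|Z_2/Z_1|$ is nonincreasing in $d$. Its derivative in $d$ is at most $-\lambda/4$ where $1\leq\lambda d\leq13$.
\end{itemize}
\end{lemma}
\begin{proof}
On each side of $[2,b]$ use $d\in[0,1]$ as the variable, and put $P_n:=-\lambda\int_0^dq_n$. The function $e^{P_n}$ is annihilated by $\cL+in\lambda^2$ if
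$$\p_dq_n=\lambda(q_n^2-in)\mp\Big(\frac2r-\frac r2\Big)q_n-\frac1\lambda\Big(\frac2{r^2}+\frac12\Big),$$
with the upper sign for $r>b$. Solve this for decreasing $d$, starting from $q_n=\sqrt ne^{i\pi/4}$ at $d=1$. The linearization has coefficient $2\lambda q_n+O(1)$, whose real part is at least $\lambda$ near the starting value. So the equation is contracting in this direction, and
$$q_n=\sqrt ne^{i\pi/4}+O(1/\lambda)\quad\text{for }0\leq d\leq1.$$
Derivatives in $\lambda$ solve linear equations with the same coefficient, so $q_n=\cO(1)$. Define $Z_n:=(1-\chi(d))\exp(\chi(\lambda d)P_n)$. All assertions follow, because $\re q_n\geq\frac12$ and $\re(q_2-q_1)=1-2^{-1/2}+O(1/\lambda)$ lies between $\frac14$ and $\frac3{10}$.
\end{proof}

We need a third profile, which records $r$ and $\lambda$:
\begin{equation}\label{label}
Z_3:=\Big(\ell+\frac i\lambda\Big)Z_1,\qquad\ell(r,\lambda):=\int_{1+b/2}^r\Big(1-\chi\big(\tfrac12\lambda d(r')\big)\Big)dr'.
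\end{equation}
Thus $\p_r\ell=1$ where $\lambda d\leq1$, and $\p_r\ell=0$ where $\lambda d\geq2$. Put $(n_1,n_2,n_3):=(1,2,1)$.

\subsection{The Exact Profile}
We identify $\R^8$ with $\mathbb C^3\times\R^2$ and write its points as $J=(z_1,z_2,z_3,J_7,J_8)$.

\begin{pro}\label{profile}
For large $\lambda$ there are smooth $\R^8$-valued functions $\cJ$ and $f$ of $(r,\phi,\lambda)$, with $\phi\in\R/2\pi\mathbb Z$, such that the following holds.
\begin{itemize}
\item[(i)] After substituting $\phi=\Theta(s)$ and $\lambda=\lambda(s)$, we have $(\p_s+\cL)\cJ=f$.
\item[(ii)] $f=\cO(A)$, and $f$ is supported where $\lambda d\leq2$. The product $f\cdot\cJ$ does not depend on $\phi$, and $\int f\cdot\cJ\,r^2dr=0$.
\item[(iii)] The components of $\cJ$ are
$$z_j=(AZ_j+e_j)e^{in_j\phi},\qquad J_7=\cO(s^{-1/2}),\qquad J_8=\beta(\lambda)\varphi(r),$$
where $e_j(r,\lambda)=\cO(A/s)$, $\beta=\cO(A)$ and $\beta\asymp A\lambda^{1/2}$.
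\item[(iv)] For all $r>0$ we have $J_7>0$ and $100|e_j|\leq J_7$.
\item[(v)] The eight fields $[\cJ]$ are smooth for $t<0$ and Schwartz in $x$, and
\begin{equation}\label{tail}
|[J_7](x,t)|\lesssim\frac{e^{-c|x|^2}}{|x|\log^{1/2}(2+1/|x|)}\in L^3(\R^3).
\end{equation}
\end{itemize}
\end{pro}
\begin{proof}
\textbf{Step 1: correcting the oscillating components}\\
For $j=1,2,3$ let $f_j:=1_{\{\lambda d\leq2\}}A(\cL+in_j\lambda^2)Z_j$. This is smooth, by Lemma \ref{layers}(ii) and \eqref{label}. The remainder
$$E_j:=(\p_s+\cL+in_j\lambda^2)(AZ_j)-f_j$$
is $\cO(A/s)$ and is supported in $1\leq r\leq b+1$. On the vector field $F(y)=J(|y|)y/|y|$, the semigroup $e^{-\sigma\cL}$ acts by
\begin{equation}\label{semigroup}
F\mapsto e^{-\sigma/2}\big(e^{(1-e^{-\sigma})\Delta}F\big)(e^{-\sigma/2}y).
\end{equation}
It has norm at most $e^{-\sigma/2}$ on each $C^n(\R^3)$. For a large $s_1$, fixed in Step 2, put
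$$e_j(s):=-\int_0^\infty e^{-in_j(\Theta(s)-\Theta(s-\sigma))}\chi(s-\sigma-s_1)\,e^{-\sigma\cL}E_j(s-\sigma)\,d\sigma.$$
Then $(\p_s+\cL+in_j\lambda^2)(AZ_j+e_j)=f_j$ for $s\geq s_1+1$.

We check that $e_j=\cO(A/s)$. Since $\p_\lambda=\frac12s\lambda^{-1/2}\p_s$, each $s$-derivative must gain a factor $1/s$, up to powers of $\lambda$. The part $\sigma\geq s/2$ of the integral is $O(e^{-s/8})$ after any number of differentiations. For $\sigma\leq s/2$, derivatives of $E_j(s-\sigma)$ have the required gain, and
$$|\p_s^n(\Theta(s)-\Theta(s-\sigma))|\lesssim\sigma\lambda^2s^{-n}\quad\text{for }n\geq1.$$
Powers of $\sigma$ are absorbed by $e^{-\sigma/2}$.

\textbf{Step 2: a positive component that dominates the corrections}\\
Put
$$J_7(s):=\int_0^\infty\chi(s-\sigma-s_1+3)(s-\sigma)^{-1/2}e^{-\sigma\cL}\varphi^2\,d\sigma.$$
Then $(\p_s+\cL)J_7=s^{-1/2}\varphi^2$ for $s\geq s_1$, and $J_7=\cO(s^{-1/2})$ as in Step 1. We have $\int_{S^2}e^{k\nu_1}\nu_1d\nu\gtrsim k$ for $k>0$. So \eqref{semigroup} shows that $e^{-\sigma\cL}\varphi^2>0$ for $r>0$, and that $e^{-\sigma\cL}\varphi^2\gtrsim r$ for $1\leq\sigma\leq2$ and $r\leq b+1$. Consequently, for $s\geq s_1$ and $r\leq b+1$,
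$$J_7\gtrsim s^{-1/2}r\qquad\text{and}\qquad|e_j|\lesssim\lambda^cAs^{-1}r,$$
with constants independent of $s_1$. We fix $s_1$ so large that $100|e_j|\leq J_7$ in this region.

For $|\zeta|=1$, the function $J_7-100\re(\zeta e_je^{in_j\Theta})$ is annihilated by $\p_s+\cL$ in $r>b+1$. It is nonnegative at $s=s_1$ and at $r=b+1$, and it tends to zero as $r\to\infty$. The maximum principle gives (iv).

In the original variables, $[J_7]$ and $[e_je^{in_j\Theta}]$ are heat potentials of smooth sources with compact support in $x$. So they are smooth and Schwartz. Moreover,
$$|[J_7](x,t)|\lesssim\int_{s_1-3}^\infty\sigma^{-1/2}e^{\sigma/2}\exp(-ce^\sigma|x|^2)\,d\sigma,$$
which gives \eqref{tail}.

\textbf{Step 3: balancing the energy}\\
The work done by the sources defined so far is
$$\mathcal W(s):=\int\Big(\sum_{j=1}^3\re\big(\bar f_j(AZ_j+e_j)\big)+s^{-1/2}\varphi^2J_7\Big)r^2dr.$$
This equals $A^2\sum_j\re\int\bar Z_j\cL Z_j\,r^2dr+\cO(A^2/s)$. By \eqref{form} and Lemma \ref{layers}(i), $\mathcal W=\cO(A^2)$ and $\mathcal W\asymp A^2\lambda$. Define $\beta>0$ by
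$$\beta(s)^2:=2\int_0^\infty e^{-2a\sigma}\mathcal W(s+\sigma)\,d\sigma.$$
Then $\beta=\cO(A)$, $\beta\asymp A\lambda^{1/2}$ and $\beta\p_s\beta-a\beta^2+\mathcal W=0$. Set
$$f:=\big(f_1e^{i\phi},\,f_2e^{2i\phi},\,f_3e^{i\phi},\,s^{-1/2}\varphi^2,\,(\p_s\beta)\varphi+\beta\cL\varphi\big).$$
Now (i) holds, and $\int f\cdot\cJ\,r^2dr=0$ by \eqref{reservoir}.
\end{proof}

\section{Proof of Theorem \ref{example}}
We show that $\theta:=[\cJ]$ solves \eqref{scalar}, with $v=0$ and a suitable $G$, for $\lambda\geq\lambda_0$. Here $\lambda_0$ is large, depending on $K$. We regard $\theta$ as a $3\times8$ matrix.

\noindent\textbf{Step 1: reduction to a radial flux.}
Suppose that $h\in C^m(\R^8\setminus\{0\};\R^8)$ is even and homogeneous of degree two, and let $g(J):=J\cdot h(J)$. For $\theta\neq0$ let $\nu$ be a unit eigenvector for the largest eigenvalue of $\theta\theta^T$, and define
\begin{equation}\label{Gdef}
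G(\theta):=\chi\Big(\frac{4|\theta^T\nu|^2}{|\theta|^2}-2\Big)\,\theta\,h(\theta^T\nu).
\end{equation}
The eigenvalue is simple on the support of the cut-off, and the sign of $\nu$ is irrelevant. So $G$ is admissible and $C^m$. Also $G(R\theta)=RG(\theta)$ for $R\in O(3)$, which gives the stated invariance.

At a matrix $\theta=\nu J^T$ of rank one, the first variation of $\theta^T\nu$ is $(\delta\theta)^T\nu$, because $\nu\cdot\delta\nu=0$. Hence
$$\frac{\p G_k}{\p\theta_{ij}}=\delta_{ik}h_j(J)+\nu_i\nu_k\big(\p_jg(J)-h_j(J)\big).$$
Take the divergence, with $\nu=x/|x|$. By Proposition \ref{profile}(i), equation \eqref{scalar} becomes
\begin{equation}\label{radial}
f+\p_r[\nabla g(\cJ)]+\frac2r\big(\nabla g(\cJ)-h(\cJ)\big)=0\quad\text{for }r>0.
\end{equation}
It therefore suffices to find $g$ and $h$ with $g=J\cdot h$ that satisfy \eqref{radial}.

\noindent\textbf{Step 2: recovering the position from the value of the solution.}
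Let $D:=\{(r,\lambda):\lambda d(r)<12,\ \lambda>\lambda_0-2\}$, and consider the functions
$$\xi(J):=\Big(1-\log\Big|\frac{z_2}{z_1}\Big|\Big)\re\frac{z_3}{z_1},\qquad\eta(J):=\Big(\im\frac{z_3}{z_1}\Big)^{-1}.$$
The map $\Xi:=(\xi(\cJ),\eta(\cJ))$ does not depend on $\phi$. Where $\lambda d\leq13$, it satisfies
$$\Xi=(\xi_0,\lambda)+\cO(1/s),\qquad\xi_0:=\ell\,\big(1-\log|Z_2/Z_1|\big).$$
Both terms in $\p_r\xi_0$ are nonnegative by Lemma \ref{layers}(iv), since $\ell>1$ for $r\geq b$ and $\ell<-1$ for $r\leq2$. The term containing $\p_r\ell$ is at least $1$ where $\lambda d\leq1$, and the other term is at least $1$ elsewhere. So $(\xi_0,\lambda)$ are coordinates, and in them $\Xi$ is the identity up to $\cO(1/s)$. Two points of $D$ with the same image are $\cO(1/s)$ apart. The segment between them then lies in $\{\lambda d\leq13\}$, and so they coincide. Thus $\Xi$ is a diffeomorphism of $D$ onto an open set, and its inverse is $\cO(1)$.

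On the open symmetric cone
$$\mathcal U:=\{J:\ z_1z_2\neq0,\ \im(z_3/z_1)>0,\ (\xi(J),\eta(J))\in\Xi(D)\}$$
put $(\hat r,\hat\lambda):=\Xi^{-1}(\xi,\eta)$. Define $\hat\phi$ and $\varrho$ by
$$\hat\phi:=\arg\frac{z_2}{z_1}-\arg\frac{AZ_2+e_2}{AZ_1+e_1},\qquad\varrho:=\re\frac{z_1e^{-i\hat\phi}}{AZ_1+e_1},$$
where the profiles are evaluated at $(\hat r,\hat\lambda)$. The map $\pi:=(\hat r,\hat\phi,\hat\lambda)$ is even and homogeneous of degree zero, while $\varrho$ is odd and homogeneous of degree one. By construction,
\begin{equation}\label{inverse}
\pi(\cJ(r,\phi,\lambda))=(r,\phi,\lambda)\quad\text{and}\quad\varrho(\cJ(r,\phi,\lambda))=1\quad\text{for }(r,\lambda)\in D.
\end{equation}

\noindent\textbf{Step 3: extending functions from the range of the solution.}
On $\mathcal U$ define the cut-off
$$\zeta(J):=\chi(\hat\lambda-\lambda_0+2)\,\chi\Big(\frac{\hat\lambda|z_1|}{|J|}\Big)\,\chi\Big(\frac{4|z_2|}{|z_1|}\Big)\Big(1-\chi\Big(\frac{|J_7|}{2|z_1|}\Big)\Big).$$
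Let $k\in\{2,3\}$, and let $F(r,\phi,\lambda)=\cO(A^{k-1})$ be supported where $\lambda d\leq2$. Define
$$\mathcal E_kF:=\zeta\varrho^k\,F\circ\pi\ \text{ on }\mathcal U,\qquad\mathcal E_kF:=0\ \text{ elsewhere}.$$
This function is homogeneous of degree $k$ and has the parity of $k$.

On $\supp\zeta\cap\{|J|=1\}$ we have $|z_1|,|z_2|\gtrsim1/\hat\lambda$. So all derivatives of $\pi$, $\zeta$ and $\hat\lambda^K\varrho$ are bounded there by powers of $\hat\lambda$ that do not depend on $K$. It follows that
\begin{equation}\label{flat}
|\nabla^n\mathcal E_kF|\lesssim\hat\lambda^{c_n-K}\quad\text{on }\mathcal U\cap\{|J|=1\},
\end{equation}
with $c_n$ independent of $K$. The points of the unit sphere where $\mathcal E_kF\neq0$ and $\hat\lambda$ is below a given bound lie in a compact subset of $\mathcal U$. Hence, if $K>\max_{n\leq m}c_n$, all derivatives up to order $m$ tend to zero at $\p\mathcal U\setminus\{0\}$. Therefore $\mathcal E_kF\in C^m(\R^8\setminus\{0\})$.

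We claim that for $\lambda\geq\lambda_0$ and \textit{all} $r>0$,
\begin{equation}\label{restrict}
(\mathcal E_kF)(\cJ)=F,\qquad\text{and $\mathcal E_kF$ vanishes near $\cJ$ if }\lambda d>2.
\end{equation}
If $\lambda d\leq2$, then $|z_1|\gtrsim\lambda^{-1/2}|\cJ|$, $|z_2|>\frac14|z_1|$ and $J_7<|z_1|$. So $\zeta=1$ near $\cJ$, and \eqref{inverse} applies. If $2<\lambda d<12$, then $F\circ\pi$ vanishes near $\cJ$ by \eqref{inverse}.

Now let $\lambda d\geq12$. If $J_7>2|z_1|$, the last factor of $\zeta$ vanishes near $\cJ$. Otherwise $|e_j|\leq|z_1|/50$ by Proposition \ref{profile}(iv), and Lemma \ref{layers}(iii) gives
$$|z_2|\leq e^{-3}(|z_1|+|e_1|)+|e_2|<\tfrac18|z_1|.$$
Then the third factor of $\zeta$ vanishes near $\cJ$. This proves \eqref{restrict}.

\noindent\textbf{Step 4: definition of the flux.}
Put
$$\bar g(r,\lambda):=-\frac1{2r^2}\int_0^rf\cdot\cJ\,r'^2dr'.$$
This is $\cO(A^2)$. It is supported where $\lambda d\leq2$, because the total work vanishes. Let $g:=\mathcal E_3\bar g$. By \eqref{flat} and homogeneity, $\nabla g(\cJ)=\cO(A)$. Hence
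$$\bar h:=\nabla g(\cJ)+\frac r2\big(f+\p_r[\nabla g(\cJ)]\big)$$
is $\cO(A)$, and it too is supported where $\lambda d\leq2$. Let $h_0:=\mathcal E_2\bar h$ and
$$h(J):=h_0(J)+\big(g(J)-J\cdot h_0(J)\big)\frac J{|J|^2}.$$
We now fix $K$ so large that $g$ and $h_0$ are $C^m$. Then $h$ is $C^m$, even and homogeneous of degree two, and $J\cdot h=g$.

It remains to see that $h(\cJ)=\bar h$. Euler's identity $J\cdot\nabla g=3g$ and \eqref{restrict} give $\cJ\cdot\p_r[\nabla g(\cJ)]=2\p_r\bar g$. Since $2\p_r\bar g+f\cdot\cJ=-4\bar g/r$, we obtain
$$\cJ\cdot\bar h=3\bar g+\frac r2\big(f\cdot\cJ+2\p_r\bar g\big)=\bar g.$$
So $h(\cJ)=h_0(\cJ)=\bar h$, which is \eqref{radial}. Near $x=0$ both $f$ and the flux vanish. Thus $\theta$ solves \eqref{scalar} on all of $\R^3$.

\noindent\textbf{Step 5: the blow-up rate.}
At $|x|=2\sqrt{-t}$ we have $|\theta|\geq\frac12A/\sqrt{-t}$, so the origin is singular. The $L^3$ norm of $[J_8]$ is a constant multiple of $\beta\asymp A\lambda^{1/2}$. The norms of $[AZ_j]$ are $O(A)$. The remaining terms are bounded in $L^3$, by Proposition \ref{profile}(iv)-(v). Hence
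$$\|\theta(\cdot,t)\|_{L^3(\R^3)}\asymp A\lambda^{1/2}=\Big(\log\log\frac1{-t}\Big)^{2K+1}.$$
For $|x|>(b+1)\sqrt{-t}$, the solution is caloric and is bounded by a multiple of \eqref{tail}. So it has a limit in $L^3$ at $t=0$, attained pointwise for $x\neq0$. A translation in time gives Theorem \ref{example}, with $\gamma=2K+1$. \qed

\begin{remark}
The proof also works with $A=\lambda^{\log\log\lambda}$. Then $G$ is $C^\infty$ away from the origin, and the $L^3$ norm still grows more slowly than every power of $|\log(T_*-t)|$.
\end{remark}

\section{Critical Mass Left Behind at One Scale}\label{seconescale}
\begin{pro}\label{onescale}
Let $M$ be sufficiently large, let $\Lambda:=M^{1000}$ and let $\mathcal B\supset B(0,3\Lambda)$ be a ball. Let $(U,p)$ be a classical solution on $\mathcal B\times[-4,0]$, with $\|U\|_{L^\infty_tL^3_x}\leq M$ and $|U(0,0)|\geq1$. Suppose that $p=p_1+p_2$, where
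$$p_1=\mathcal R_i\mathcal R_j(1_{\mathcal B}v_iv_j)\quad\text{and}\quad\|\nabla p_2\|_{L^{3/2}_tL^\infty_x(B(0,3\Lambda)\times(-4,0))}\leq e^{-M}.$$
Then
$$\int_{M^{-945}<|x|<M^{945}}|U(x,0)|^3dx\geq\exp(-M^{1889}).$$
\end{pro}
\begin{proof}
We use the reversed time $\tau=-t$. Put $W:=(\omega,\theta)$ and $\cK:=|U|+|\nabla U|+|\nabla\omega|$. Since $|\nabla^2G(\theta)|\lesssim|\theta|$,
\begin{equation}\label{ineq}
|LW|\lesssim\cK\,(|W|+|\nabla W|)\qquad\text{and}\qquad|W|+|\nabla W|\lesssim\cK.
\end{equation}
We have $\|p_1\|_{L^\infty_tL^{3/2}_x}\lesssim M^2$. The contribution of $p_2$ to $Y(z,r)$, for $r\leq1$, is $O(e^{-M})$, which is negligible throughout. Call $z\in\overline{B(0,\Lambda)}\times[0,1]$ \textit{bad} if $\cK(z)\geq1$. The origin is bad. By Lemma \ref{epsreg},
\begin{equation}\label{bad}
Y(z,r)\gtrsim r^9\quad\text{for bad $z$ and }r\leq1.
\end{equation}

\textbf{Step 1: a regular ball next to a bad point}\\
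By \eqref{bad} with $r=1$, at most $CM^3$ bad points can have $2$-separated positions. So the positions of all bad points are covered by $CM^3$ balls of radius $2$. Hence there is $x_*$, with $|x_*|\leq M^{944}$, at distance at least $M^{940}$ from all of them.

Let $R(\tau)$ be the distance from $x_*$ to the positions of the bad points with time at most $\tau$. This function is nonincreasing, and its values lie in $CM^3$ intervals of length $4$. Put $h:=M^{-5}$. Among the numbers $R(jh)$, $0\leq j\leq M^4$, two consecutive ones differ by at most $4$. So there are $T\leq1/M$ and $R=R(T)$ such that
\begin{itemize}
\item $M^{940}\leq R\leq|x_*|\leq M^{944}$, and $\cK<1$ on $B(x_*,R)\times[0,T]$;
\item there is a bad point $z_0=(x_0,\tau_0)$ with $\tau_0\leq T-h$ and $R\leq|x_0-x_*|\leq R+4$.
\end{itemize}

\textbf{Step 2: concentration during an epoch of regularity}\\
Apply \eqref{bad} at $z_0$ with $r=\frac12\sqrt h$. The part of $p_1$ generated outside $B(x_0,M^6)$ has gradient $O(M^{-16})$ near $x_0$. It contributes $O(M^{-24})\ll r^9$ to $Y(z_0,r)$. Using the Calder\'{o}n-Zygmund inequality for the other part, we find
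$$\int_{\tau_0}^{\tau_0+h/4}\int_{B(x_0,M^6)}|U|^3\geq cr^{11}\geq M^{-28}.$$
So the set $E$ of times in $(\tau_0,\tau_0+h/4)$ with $\int_{B(x_0,M^6)}|U|^3\geq M^{-28}$ has measure $|E|\gtrsim M^{-31}$.

By \eqref{energy} and interpolation, $\int_{Q(z,1)}|U|^{10/3}\lesssim Y(z,2)^{10/9}+Y(z,2)^{5/3}$. Sum this over unit cylinders covering $B(0,2\Lambda)$. The part of $p_1$ generated outside $B(0,2\Lambda)$ is $O(M^2\Lambda^{-2})$ on $B(0,\Lambda+1)$. Therefore
\begin{equation}\label{tenthirds}
\int_0^1\int_{B(0,\Lambda+1)}|U|^{10/3}+|p_1|^{5/3}\lesssim M^5.
\end{equation}
Let $\rho:=M^{-111}$. A cylinder with $Y(z,\rho)>\varepsilon_0$ contributes at least $c\rho^{5/3}$ to \eqref{tenthirds}. By Chebyshev's inequality, the times within $\rho^2$ of such a cylinder centered in $B(0,\Lambda)$ have measure $O(\rho^{1/3}M^5)=O(M^{-32})$. Lemma \ref{epsreg} thus gives $\tau_1\in E$ such that
\begin{equation}\label{epoch}
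\cK\lesssim\rho^{-3}\ \text{ on }B(0,\Lambda)\times I,\qquad I:=[\tau_1-\rho^2,\tau_1+\rho^2]\subset(0,T-h/2).
\end{equation}

At time $\tau_1$ we have $|U|\geq M^{-16}$ at some $x\in B(x_0,M^6)$. The interior estimate for $-\Delta v=\nabla\times\omega$ gives
$$|v(x)|\lesssim M^{18}\sup_{B(x,M^{18})}|\omega|+M^{-17}.$$
So $|W(x_1,\tau_1)|\geq M^{-35}$ for some $x_1\in B(x_0,2M^{18})$. By \eqref{ineq}, \eqref{epoch} and parabolic H\"{o}lder continuity,
\begin{equation}\label{conc}
|W|\geq M^{-36}\quad\text{for }|x-x_1|\leq\rho^8,\ |\tau-\tau_1|\leq\rho^{16}.
\end{equation}

\textbf{Step 3: unique continuation into the regular ball}\\
Put $l:=M^{19}$, $\kappa:=\rho^{-7}$ and $\mu:=\rho^{-8}$, so that $\mu l^2=M^{926}$. Choose orthonormal coordinates $(\xi,x')$ in which $x_1=(2l,0)$ and $x_*=(2l+|x_1-x_*|,0)$. Consider the region
$$\mathcal C:=\{\tfrac12l\leq\xi\leq4l,\ |x'|\leq5l\sqrt\mu\}\times I$$
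and the weight
$$\Phi:=\mu\xi^2-|x'|^2-64\mu l^2\rho^{-4}(\tau-\tau_1)^2.$$
On $\mathcal C$, the functions $V$, $\p_\tau V$ and $|\nabla\Phi|^2$ are $O(\mu^2l^2)$, whereas
$$2\nabla\Phi\cdot\nabla V=32\mu^3\xi^2-32|x'|^2\geq7\mu^3l^2.$$
As $\kappa=\rho\mu$, condition \eqref{convex} holds.

Let $\psi$ be a cut-off supported in $\mathcal C$ which equals $1$ where $l\leq\xi\leq3l$, $|x'|\leq4l\sqrt\mu$ and $|\tau-\tau_1|\leq\rho^2/2$. Apply Lemma \ref{carleman} to $\psi W$. Where $\psi=1$, the term $|LW|^2$ is absorbed, by \eqref{ineq} and \eqref{epoch}. On the rest of $\mathcal C$, either $\Phi\leq\mu l^2$ or $\xi\geq3l$. In the second case $\Phi\leq16\mu l^2$, and
$$|x-x_*|^2\leq(R-\tfrac12l)^2+25\mu l^2<(R-1)^2.$$
On the set in \eqref{conc}, $\Phi\geq3\mu l^2$. With
$$X:=\int_0^{T-h/2}\int_{B(x_*,R-1)}|W|^2+|\nabla W|^2,$$
we conclude that $e^{6\mu l^2}\leq M^Ce^\kappa(e^{2\mu l^2}+e^{32\mu l^2}X)$. Hence
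\begin{equation}\label{lowerX}
X\geq\exp(-27M^{926}).
\end{equation}

\textbf{Step 4: backward uniqueness in the regular ball}\\
Now let $\kappa\geq16$ be a constant with $|LW|^2\leq\frac\kappa8(|W|^2+|\nabla W|^2)$ on $B(x_*,R)\times[0,T]$. Put $y:=x-x_*$ and
$$\Phi:=\alpha(\tau)(R^2-|y|^2),\qquad\alpha(\tau):=e^{2\kappa(T-\tau)}-1.$$
Since $T\leq1/M$, we have $0\leq\alpha\leq1$. Also $\alpha'=-2\kappa(1+\alpha)$. A direct computation gives, in $B(x_*,R)$,
\begin{align*}
Z&=(-16\alpha\alpha'-32\alpha^3-4\kappa\alpha^2)|y|^2+(\alpha''+\kappa\alpha')(R^2-|y|^2)\\
&\geq4\kappa\alpha^2|y|^2+2\kappa^2(R^2-|y|^2).
\end{align*}
So \eqref{convex} holds where $\Phi\geq\frac12$.

Apply Lemma \ref{carleman} to $\chi(\Phi)W$. The cut-off errors are supported where $\Phi\leq1$, and contribute at most $R^C$. On $B(x_*,R-1)\times[0,T-h/2]$ we have $\Phi\geq hR$. At $\tau=0$ the support lies in $B':=B(x_*,R-\frac1{4R})$. Therefore
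$$e^{2hR}X\leq R^C\Big(1+e^{2R^2}\int_{B'}|W(x,0)|^2dx\Big).$$
Since $hR\geq M^{935}$, \eqref{lowerX} gives $\int_{B'}|W(x,0)|^2dx\geq e^{-2R^2}$.

\textbf{Step 5: from $W$ to $U$}\\
There is $x_2\in B'$ with $|W(x_2,0)|\geq e^{-2R^2}$. Let $B'':=B(x_2,e^{-3R^2})$, on which $|\nabla W|\lesssim1$. Test $W(\cdot,0)$ against a bump function of unit mass on $B''$, and integrate by parts in the vorticity component. This gives
$$e^{-2R^2}\lesssim e^{6R^2}\|U(\cdot,0)\|_{L^3(B'')}.$$
Because $R\leq|x_*|\leq M^{944}$, the ball $B''$ lies in $\{M^{-945}<|x|<M^{945}\}$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{bound}}\label{secbound}
(a) Write $p=\mathcal R_i\mathcal R_j(1_{B(0,4)}v_iv_j)+p_2$. Then $p_2$ is harmonic in $B(0,4)$, and its gradient has norm $O(M^2)$ in $L^{3/2}_tL^\infty_x(B(0,3)\times(-16,0))$. Fix $z_0=(x_0,t_0)\in B(0,1)\times(-1,0]$. We may assume that $H:=|U(z_0)|>e^M$.

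For $1/H\leq r\leq e^{-M}$, rescale about $z_0$ by the factor $r$. This multiplies the above norm of $\nabla p_2$ by $r^{5/3}$, so Proposition \ref{onescale} applies. It gives
$$\int_{M^{-945}r<|x-x_0|<M^{945}r}|U(x,t_0)|^3dx\geq\exp(-M^{1889}).$$
Summing over disjoint annuli,
$$\frac{\log H-M}{1890\log M}\exp(-M^{1889})\leq M^3.$$
This implies \eqref{doubleexp}.

(b) Suppose that the upper limit is finite. For $t$ close to $T_*$, apply (a) on a cylinder of fixed size with top at $(x_0,t)$, taking $M=C(\log\log\frac1{T_*-t})^{1/1891}$. We obtain
$$|U(x,t)|\leq(T_*-t)^{-1/4}$$
on a fixed ball $B$ about $x_0$. In $B$, the pressure is the sum of $\mathcal R_i\mathcal R_j(1_Bv_iv_j)$, whose $L^6$ norm is $O((T_*-t)^{-1/2})$, and a harmonic function belonging to $L^{3/2}_{x,t}$. By H\"{o}lder's inequality, $Y((x,t),r)\leq Cr^{3/4}$ for small $r$, uniformly for $(x,t)$ near $(x_0,T_*)$ with $t<T_*$. Lemma \ref{epsreg}, with one fixed small $r$, shows that $U$ is bounded near $(x_0,T_*)$. This contradicts the assumption that the point is singular. \qed

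\end{document}
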